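\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lcx}{\preccurlyeq_{\mathrm{cx}}}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Sums of Random Variables with Power-Concave or Doubling Margins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when convex order alone determines the possible distributions of a sum of $n$ random variables with given margins. Mao, Wang and Wang proved that it does for standard uniform margins and $n\ge3$. They conjectured that it does for sufficiently smooth margins on bounded intervals once $n$ is large. We treat two cases. For a common density $f$ on a bounded interval, convex order suffices whenever $n\ge3$ and $f^{1/(n-2)}$ is concave, and this exponent is optimal. For an arbitrary non-degenerate common margin, it suffices for large $n$ if and only if the margin is a doubling measure on a compact interval, and we determine the required dimension up to an absolute factor. The sufficient conditions extend to unequal margins.
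\end{abstract}

\section{Introduction}

Let $F_1,\dots,F_n$ be distributions on $\R$ with finite means. When nothing is known about dependence, the sum of random variables with these margins can have any distribution in the aggregation set
$$
\D_n=\D_n(F_1,\dots,F_n)=\{\text{distribution of }X_1+\dots+X_n:\ X_j\sim F_j,\ j=1,\dots,n\}.
$$
Every such sum is smaller in convex order than the comonotonic sum. Thus $\D_n\subset\C_n$, where $\C_n$ consists of all distributions with that property. Membership of $\C_n$ is checked by a one-parameter family of inequalities, so the identity $\D_n=\C_n$, when true, describes $\D_n$ explicitly.

Mao and Wang \cite{MW15} showed that the two sets agree asymptotically after normalization, and that they differ for two standard uniform margins. Mao, Wang and Wang \cite{MWW19} proved $\D_n=\C_n$ for $n\ge3$ standard uniform margins. They conjectured that it holds in all large dimensions for sufficiently smooth margins on bounded intervals. Chaudhary and Khandelwal \cite{CK26} have since characterized $\D_2$ for two uniform margins by joint tail bounds. In a related direction, Hua, Song and Tudose \cite{HST26} showed that a vector dominated in convex order by one standard Gaussian vector is a sum of three; there the dominating law is not that of the comonotonic sum. We know of no earlier proof of $\D_n=\C_n$ for non-uniform continuous margins. Whether $\D_n$ contains a point mass is better understood: there are results for monotone densities \cite{WW11,WW16}, concave densities \cite{PWW12} and densities bounded below \cite{PWW13}, surveyed in \cite{W15}.

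Our results concern two cases, which we summarize for identical margins $F$. In Section \ref{sec:3} we prove that $\D_n=\C_n$ if $n\ge 3$ and $F$ has a density $f$ on a bounded interval with $f^{1/(n-2)}$ concave. The exponent is optimal. In particular, the theorem of \cite{MWW19} holds for every concave density, with the same threshold $n=3$. In Section \ref{sec:4} we allow any non-degenerate $F$. We define a constant $\kappa(F)\in[2,\infty]$, which measures how close a conditional mean on an interval can come to an endpoint, and we prove
$$
n\ge32\kappa(F)+1\quad\Longrightarrow\quad\D_n=\C_n\quad\Longrightarrow\quad n\ge\kappa(F).
$$
The constant is finite exactly when $F$ is doubling on a compact interval. This identifies the margins for which the conjecture holds. They include all continuous positive densities on compact intervals and some singular distributions, but not all $C^\infty$ densities. Both sections also treat unequal margins. Section \ref{sec:5} gives an application to sharp probability bounds.

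The exact threshold for a general $F$ is not determined here. The natural candidate $\max\{3,\kappa(F)\}$ is false, even for monotone densities, and the best constant in place of $32$ lies in $[\sqrt2,32]$; see Proposition \ref{pr:limits}.

\section{Preliminaries and notation}\label{sec:2}

All distributions have finite means, and we identify a distribution function with its measure. We write $\mu(F)$ for the mean, $F^{-1}$ for the left quantile function and $\delta_x$ for the point mass at $x$. The distribution $F_1\oplus\dots\oplus F_n$ has quantile function $\sum_jF_j^{-1}$. For $0\le u<v\le1$, the \emph{slice} $F^{u,v}$ is the distribution of $F^{-1}(W)$ with $W$ uniform on $[u,v]$. Taking slices commutes with $\oplus$, and a slice of a slice is a slice.

Convex order is characterized by \cite[Theorem 3.A.5]{SS07}
\begin{equation}\label{eq:cx}
G\lcx H\iff \int_0^w(G^{-1}-H^{-1})\ge0\ \text{ for all }w\in[0,1],\text{ with equality at }w=1.
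\end{equation}
We put $\C_n=\{G:G\lcx F_1\oplus\dots\oplus F_n\}$. For identical margins $F$ we write $\D_n(F)$ and $\C_n(F)$. The relation $G\in\D_n(F_1,\dots,F_n)$ is preserved by simultaneous mixtures of $(G,F_1,\dots,F_n)$, as one sees by mixing couplings. It is also preserved by simultaneous weak limits, by Prokhorov's theorem.

A tuple $(F_1,\dots,F_n)$ is \emph{jointly mixable} (JM) if $\D_n$ contains a point mass, necessarily at the \emph{total mean} $\sum_j\mu(F_j)$. If $(F,\dots,F)$ is JM, then $F$ is \emph{$n$-completely mixable} ($n$-CM).

\begin{lemma}[{\cite[Theorem 3.2]{WW16}}]\label{lm:WW}
Let $[a_j,b_j]$ be the convex hull of the bounded support of $F_j$. If $(F_1,\dots,F_n)$ is JM, then
\begin{equation}\label{eq:mean}
\min\Big\{\sum_j(\mu(F_j)-a_j),\ \sum_j(b_j-\mu(F_j))\Big\}\ge\max_j(b_j-a_j).
\end{equation}
The converse holds if each $F_j$ has a decreasing density on $[a_j,b_j]$, or if each has an increasing one.
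\end{lemma}

Necessity is elementary: when $X_i$ is near $b_i$, the other variables are at least $a_j$, and symmetrically. Monotonicity is always meant in the weak sense. The next two lemmas give a necessary and a sufficient condition for $\D_n=\C_n$.

\begin{lemma}\label{lm:nec}
If $\D_n=\C_n$, then $(F_1^{u,v},\dots,F_n^{u,v})$ is JM for all $0\le u<v\le1$.
\end{lemma}

\begin{proof}
Let $H=F_1\oplus\dots\oplus F_n$. Obtain $G^{-1}$ from $H^{-1}$ by replacing it with its average on $(u,v]$. Then $G\lcx H$, so there are $X_j\sim F_j$ and a standard uniform $U$ with $\sum_jX_j=G^{-1}(U)$ a.s. Let $w\in\{u,v\}\cap(0,1)$ and $q_j=F_j^{-1}(w)$. Then
$$
\E[X_j\one_{\{U\le w\}}]-\int_0^wF_j^{-1}=\E\big[(X_j-q_j)_+\one_{\{U\le w\}}+(q_j-X_j)_+\one_{\{U>w\}}\big].
$$
The left sides sum to zero, so every right side vanishes. Thus $X_j\le q_j$ on $\{U\le w\}$ and $X_j\ge q_j$ elsewhere, which means that $X_j$ has distribution $F_j^{0,w}$ given $U\le w$. By subtraction, $X_j$ has distribution $F_j^{u,v}$ given $u<U\le v$. On this event the sum is constant.
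\end{proof}

We say that $(F_1,\dots,F_n)$ has the \emph{splitting property} if, whenever $p\in(0,1)$ and $\sum_j\mu(F_j^{0,p})\le s<\sum_j\mu(F_j)$, there are JM tuples $(A_j)_j$ and $(B_j)_j$ such that
\begin{equation}\label{eq:split}
F_j=pA_j+(1-p)B_j\quad(j=1,\dots,n),\qquad\sum_j\mu(A_j)=s.
\end{equation}
By \eqref{eq:cx}, this places every bi-atomic member $p\delta_s+(1-p)\delta_t$ of $\C_n$, $s<t$, in $\D_n$. A reduction to two atoms is used for uniform margins in \cite{MWW19}. The following version is essentially the description of the extreme points of $\C_n$ in \cite{KMS21,ABSY23}.

\begin{lemma}\label{lm:red}
Let $F_1,\dots,F_n$ have bounded supports. If $(F_1^{u,v},\dots,F_n^{u,v})$ is JM and has the splitting property for all $0\le u<v\le1$, then $\D_n=\C_n$.
\end{lemma}

\begin{proof}
Let $H=F_1\oplus\dots\oplus F_n$. Conditional expectations on finite partitions show that finitely supported distributions are weakly dense in $\C_n$. The members of $\C_n$ supported in a fixed finite set form a compact convex set. It suffices to show that each extreme point $G$ of this set is in $\D_n$.

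Let $y_1<\dots<y_m$ be the atoms of $G$, and put $u_0=0$, $u_i=G(y_i)$ and $\Delta_i=\int_0^{u_i}(G^{-1}-H^{-1})$. The integral in \eqref{eq:cx} is concave in $w$ on each $[u_{i-1},u_i]$. Hence $G\lcx H$ is equivalent to $\Delta_m=0$ and $\Delta_i\ge0$ for all $i$.

Suppose that $\Delta_i>0$ and $\Delta_{i+1}>0$. Take a nonzero signed measure $\sigma$ on $\{y_i,y_{i+1},y_{i+2}\}$ with zero mass and zero first moment. Replacing $G$ by $G\pm\varepsilon\sigma$ affects only $\Delta_i$ and $\Delta_{i+1}$, and does so continuously. For small $\varepsilon$ both perturbations lie in $\C_n$, contrary to extremality.

Consequently, the points $u_i$ with $\Delta_i=0$ divide $[0,1]$ into intervals $[u,v]$ such that $G^{u,v}$ has at most two atoms and $G^{u,v}\lcx H^{u,v}$. By assumption, $G^{u,v}\in\D_n(F_1^{u,v},\dots,F_n^{u,v})$. Mixing with weights $v-u$ gives $G\in\D_n$.
\end{proof}

\section{Sums of random variables with power-concave densities}\label{sec:3}

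For $\beta\ge1$, let $\PP_\beta$ be the class of distributions whose density is $g^\beta$ on a bounded open interval and zero elsewhere, with $g$ positive and concave on that interval. The class $\PP_1$ consists of the concave densities, and $\PP_\beta$ increases with $\beta$.

\subsection{Main results}

\begin{theorem}\label{th:concave}
Let $\beta\ge1$, $X\sim F\in\PP_\beta$ and $w_1,\dots,w_n>0$, and let $F_j$ be the distribution of $w_jX$. If
\begin{equation}\label{eq:w}
w_1+\dots+w_n\ge(\beta+2)\max_jw_j,
\end{equation}
then $\D_n=\C_n$. For the density $(\beta+1)x^\beta$ on $(0,1)$, condition \eqref{eq:w} is also necessary.
\end{theorem}

\begin{corollary}\label{co:concave}
\begin{enumerate}[(i)]
\item If $n\ge3$ and $F\in\PP_{n-2}$, then $\D_n(F)=\C_n(F)$. The index $n-2$ cannot be increased.
\item If $F$ has a concave density, then $\D_n(F)=\C_n(F)$ if and only if $n\ge3$.
\item If $F(x)=x^b$ on $[0,1]$ with $b\ge1$, then $\D_n(F)=\C_n(F)$ if and only if $n\ge\max\{3,b+1\}$.
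\item For uniform margins on intervals of lengths $w_j$, we have $\D_n=\C_n$ if $\sum_jw_j\ge3\max_jw_j$.
\end{enumerate}
\end{corollary}

Each of the four parts contains the theorem of \cite{MWW19} for $n\ge3$, which is not used in the proof.

\begin{remark}
By Brunn's theorem, a one-dimensional projection of the uniform distribution on a convex body in $\R^d$, $d\ge2$, lies in $\PP_{d-1}$. It is therefore $n$-CM for $n\ge d+1$. The case $d=2$ is due to \cite{PWW12}, and the corresponding question for the body itself is raised in \cite{W15}.
\end{remark}

\subsection{Proofs of the main results}

The idea is to lift $F$ to a convex set in the plane and cut that set with a line. If $F$ has density $g^\beta$ on $(a,b)$, let $(X,Y)$ have density $\beta y^{\beta-1}$ on $\{(x,y):a<x<b,\ 0<y<g(x)\}$. Then $X\sim F$. The first lemma is a special case of the Borell--Brascamp--Lieb inequality, and we prove it directly.

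\begin{lemma}\label{lm:cut}
If $P$ is a half-plane with $\p((X,Y)\in P)>0$, then the distribution of $X$ given $(X,Y)\in P$ belongs to $\PP_\beta$.
\end{lemma}

\begin{proof}
This is clear if the boundary of $P$ is vertical. Otherwise the boundary is the graph of an affine function $h$. The parts below and above it have densities proportional to
$$
(\min\{g,h\})_+^\beta\qquad\text{and}\qquad\big(g^\beta-(h_+)^\beta\big)_+ .
$$
The first has the required form. The second is positive on the interval $\{g>h_+\}$. On $0\le z\le r$, the function $\Psi(r,z)=(r^\beta-z^\beta)^{1/\beta}$ is increasing in $r$ and decreasing in $z$. It is concave, because $\{(r,z,y):z,y\ge0,\ \|(z,y)\|_\beta\le r\}$ is convex. Since $g$ is concave and $h_+$ is convex, $\Psi(g,h_+)$ is concave on that interval.
\end{proof}

The next proof uses the localization method of Lov\'asz and Simonovits \cite{LS93}, in the extreme-point form of Fradelizi and Gu\'edon \cite{FG04}.

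\begin{lemma}\label{lm:loc}
If \eqref{eq:w} holds and $X\sim F\in\PP_\beta$, then the distributions of $w_1X,\dots,w_nX$ form a JM tuple.
\end{lemma}

\begin{proof}
Let $m=\mu(F)$, and let $I$ be the support of $F$. Let $\mathcal A$ consist of $\delta_m$ and the members of $\PP_\beta$ with mean $m$ and support in $I$.

The set $\mathcal A$ is weakly compact. Indeed, consider densities $g_k^\beta$ on $(a_k,b_k)$, with $a_k\to a$ and $b_k\to b$. If $a=b$, the limit is $\delta_m$. Otherwise, comparison with a tent function gives $(b_k-a_k)\sup g_k^\beta\le\beta+1$. A subsequence of the uniformly bounded concave functions $g_k$ then converges on $(a,b)$, and dominated convergence gives a limit in $\mathcal A$.

Among distributions on $I$ with mean $m$, those satisfying the conclusion form a closed convex set. By the Krein--Milman theorem, it suffices to treat an extreme point $G$ of the closed convex hull of $\mathcal A$. By Milman's theorem, $G\in\mathcal A$. The case $G=\delta_m$ is trivial, so let $G$ have density $g^\beta$ on $(a,b)$.

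Put $h_\alpha(x)=g(m)/2+\alpha(x-m)$. The integral $\int_a^b(x-m)(\min\{g,h_\alpha\})_+^\beta\dd x$ is continuous in $\alpha$, and has limits of opposite signs as $\alpha\to\pm\infty$. Choose $\alpha$ for which it vanishes. The graph of $h_\alpha$ then cuts $G$ into two parts, both of positive mass and with mean $m$. After normalization they belong to $\mathcal A$, by Lemma \ref{lm:cut}. Extremality forces $(\min\{g,h_\alpha\})_+=\theta g$ on $(a,b)$ for some $\theta\in(0,1)$. Thus $g=h_\alpha/\theta$ is affine.

By symmetry, suppose that $g$ is decreasing. Then $m\le(a+b)/2$. Also $g(x)/(b-x)$ is increasing, so $m$ is at least the mean of the density proportional to $(b-x)^\beta$, namely $a+(b-a)/(\beta+2)$. Hence $\min\{m-a,b-m\}\ge(b-a)/(\beta+2)$. Together with \eqref{eq:w}, this gives \eqref{eq:mean} for the scaled copies of $G$, and Lemma \ref{lm:WW} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:concave}]
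The class $\PP_\beta$ is closed under taking slices. By Lemmas \ref{lm:red} and \ref{lm:loc}, it remains to prove the splitting property for $(F_1,\dots,F_n)$. Put $w=\sum_jw_j$, and let $p\in(0,1)$ and $\mu(F^{0,p})\le s/w<\mu(F)$.

For $\omega\in[0,\pi]$, let $Z_\omega=X\cos\omega+Y\sin\omega$. Its distribution function is continuous, and strictly increasing on an interval carrying all its mass. Its $p$-quantile $r_\omega$ is therefore unique and continuous in $\omega$. So $m(\omega)=\E[X\mid Z_\omega\le r_\omega]$ is continuous, with
$$
m(0)=\mu(F^{0,p}),\qquad m(\pi)=\mu(F^{1-p,1})>\mu(F).
$$
Choose $\omega$ with $m(\omega)=s/w$. Let $A_j$ and $B_j$ be the distributions of $w_jX$ given $Z_\omega\le r_\omega$ and given $Z_\omega>r_\omega$. They satisfy \eqref{eq:split}, and both tuples are JM by Lemmas \ref{lm:cut} and \ref{lm:loc}.

For the density $(\beta+1)x^\beta$ we have $1-\mu(F)=1/(\beta+2)$, so \eqref{eq:w} follows from Lemma \ref{lm:nec} and \eqref{eq:mean}.
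\end{proof}

\begin{proof}[Proof of Corollary \ref{co:concave}]
Everything follows from Theorem \ref{th:concave}, except the failure for $n\le2$ in (ii) and (iii). The case $n=1$ is trivial. Suppose that $\D_2(F)=\C_2(F)$, where $F$ has a positive density on $(a,b)$. By Lemma \ref{lm:nec} and \eqref{eq:mean}, the mean of every slice is the midpoint of its support. Hence $a+b=F(x)(a+x)+(1-F(x))(x+b)$ for $a<x<b$, so $F$ is uniform. But $\D_2\ne\C_2$ for uniform margins \cite{MW15}.
\end{proof}

\section{Sums of random variables with general margins}\label{sec:4}

For a non-degenerate distribution $F$, define
$$
\kappa(F)=\sup\frac{b-a}{\min\{m-a,\ b-m\}}\in[2,\infty].
$$
The supremum runs over the non-degenerate slices $F^{u,v}$ with $0<u<v<1$. Here $m$ is the mean of the slice and $[a,b]$ is the convex hull of its support. A uniform distribution has $\kappa=2$.

We call $F$ \emph{doubling} if it is atomless, its support is a compact interval $I$, and there is $c>0$ such that each half of every interval $J\subset I$ has mass at least $cF(J)$.

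\subsection{Main results}

\begin{theorem}\label{th:main}
Let $F$ be a non-degenerate distribution with finite mean. If $\D_n(F)=\C_n(F)$, then $n\ge\kappa(F)$. If $n\ge32\kappa(F)+1$, then $\D_n(F)=\C_n(F)$. Moreover, the following are equivalent.
\begin{enumerate}[(i)]
\item $\D_n(F)=\C_n(F)$ for some $n$.
\item $\D_n(F)=\C_n(F)$ for all sufficiently large $n$.
\item $\kappa(F)<\infty$.
\item $F$ is doubling.
\end{enumerate}
\end{theorem}

Smoothness is thus neither necessary nor sufficient. All beta distributions are doubling, and so are certain singular distributions \cite{BA56}. The $C^\infty$ density proportional to $\exp(-1/x)$ on $[0,1]$ is not, because $F(x/2)/F(x)\to0$ as $x\downarrow0$. For that density, $\D_n(F)\ne\C_n(F)$ in every dimension.

The sufficient condition is a special case of a result for unequal margins. Let $\ell_j(u,v)$ be the length of the support of $F_j^{u,v}$, and put $L(u,v)=\max_j\ell_j(u,v)$.

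\begin{theorem}\label{th:het}
Let $F_1,\dots,F_n$ be doubling, and put $\kappa_j=\kappa(F_j)$. Then $\D_n=\C_n$, provided that
\begin{equation}\label{eq:H}
\sum_{j\ne i}\frac{\ell_j(u,v)}{\kappa_j}\ge32\,L(u,v)\qquad\text{for all }i\text{ and all }0\le u<v\le1.
\end{equation}
\end{theorem}

\begin{corollary}\label{co:het}
We have $\D_n=\C_n$ in each of the following cases.
\begin{enumerate}[(i)]
\item Each $F_j$ is doubling and occurs at least $32\kappa(F_j)+1$ times among the margins.
\item For some $c>0$ and $M\ge1$, each $F_j$ is supported on an interval where its density lies in $[c,Mc]$, and $n\ge1+32M(1+\sqrt M)$.
\item The margins are identical, with a density as in (ii), and $n\ge33+32\sqrt M$.
\end{enumerate}
\end{corollary}

Part (ii) proves the conjecture of \cite{MWW19} for margins that may all be different, under uniform bounds on the densities. In the setting of (iii), the criterion of \cite{PWW13} gives complete mixability for $n\ge3M$. The order $\sqrt M$ in (iii) is optimal, even for complete mixability, by the first of the following examples.

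\begin{proposition}\label{pr:limits}
\begin{enumerate}[(i)]
\item Let $n\ge3$ be odd and $M>(n-1)^2/2$. Let $F$ have density proportional to $M$ on $[0,1]\cup[n,n+1]$ and to $1$ on $(1,n)$. Then $\kappa(F)\le1+\sqrt M$, and $F$ is not $n$-CM. Hence $32$ in Theorem \ref{th:main} cannot be replaced by a number below $\sqrt2$.
\item Let $F(x)=\sqrt x$ on $[0,1]$. Then $\kappa(F)=3$ and every slice of $F$ is $3$-CM, but $\D_3(F)\ne\C_3(F)$.
\end{enumerate}
\end{proposition}

\subsection{Proofs of the main results}

For an interval $J$ of positive length $|J|$ in the support of $F$, let $F_J$ be $F$ conditioned on $J$.

\begin{lemma}\label{lm:doub}
A non-degenerate $F$ is doubling if and only if $\kappa=\kappa(F)<\infty$. In that case, for every interval $J=[a,b]$ in its support and every $y\in\R$,
\begin{equation}\label{eq:k}
\min\{\mu(F_J)-a,\ b-\mu(F_J)\}\ge\frac{|J|}\kappa,\qquad\int|x-y|\dd F_J(x)\ge\frac{|J|}{2\kappa}.
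\end{equation}
\end{lemma}

\begin{proof}
If $F$ is doubling with constant $c$, then clearly $\kappa\le2/c$. Conversely, let $\kappa<\infty$, so that $b-a\le\kappa(m-a)$ for every slice in the definition of $\kappa$.

As $v\uparrow1$ with $u$ fixed, $m$ stays bounded. So $F^{-1}$ is bounded above, and symmetrically below. If $F^{-1}$ jumped at $w\in(0,1)$, the slices $F^{w-\varepsilon,w+\varepsilon^2}$ would have $m-a\to0$ with $b-a$ bounded away from zero. Next suppose that $F^{-1}$ is constant on a maximal interval of positive length. By symmetry, assume that its right endpoint $w$ is less than $1$. Fixing $u$ inside it and letting $v\downarrow w$ gives $(m-a)/(b-a)\le(v-w)/(v-u)\to0$, which is again impossible. Thus $F$ is atomless with a compact interval as support, and its slices are the $F_J$. The first inequality in \eqref{eq:k} follows, by continuity if $J$ contains an endpoint of the support.

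For $x\in[a,b)$, put $T(x)=F([x,b])$ and $R(x)=\int_x^bT$. Then
$$
R(x)=T(x)\big(\mu(F_{[x,b]})-x\big)\ge-R'(x)(b-x)/\kappa,
$$
so $R(x)(b-x)^{-\kappa}$ is increasing. At the midpoint $z$ of $J$,
$$
T(z)|J|/2\ge R(z)\ge2^{-\kappa}R(a)\ge2^{-\kappa}F(J)|J|/\kappa.
$$
The left half is treated symmetrically, so $F$ is doubling.

Finally, the integral in \eqref{eq:k} is smallest when $y$ is the median of $F_J$. It then equals $\frac12(\mu(F_{[y,b]})-y)+\frac12(y-\mu(F_{[a,y]}))$, which is at least $|J|/(2\kappa)$.
\end{proof}

The main step is a criterion for joint mixability. We shrink all supports one scale at a time, keeping the total mean fixed. At each scale, a vertex argument as in the Shapley--Folkman lemma \cite{S69} deals with all coordinates but one, and the others then compensate for that one. The scheme is in the spirit of thickness arguments for sums of Cantor sets \cite{A00}, with the extra requirement that the margins be preserved.

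Write $e(G)=\int|x-\mu(G)|\dd G(x)$. Given a doubling $F$, a \emph{cell} of $F$ is a distribution
$$
E_\theta=\theta F_{J^-}+(1-\theta)F_{J^+},\qquad\theta\in[0,1],
$$
where $J^-$ and $J^+$ are the halves of an interval $J$ in the support. In particular, $F_J$ is a cell. An \emph{$\eta$-cell} is a cell $E$ with $e(E)=\eta$.

\begin{lemma}\label{lm:cell}
Let $F$ be doubling, $\kappa=\kappa(F)$ and $\eta>0$.
\begin{enumerate}[(i)]
\item An $\eta$-cell is supported in an interval of length at most $4\kappa\eta$.
\item A cell $E$ with $e(E)\ge\eta$ is a finite mixture of $\eta$-cells.
\item For an $\eta$-cell $E$, there is an affine family of distributions $E[z]$, $|z|\le\eta/4$, with $E[0]=E$ and $\mu(E[z])=\mu(E)+z$. Each $E[z]$ is a finite mixture of $(\eta/2)$-cells and is supported in the support of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply the second inequality in \eqref{eq:k} to $J^-$ and $J^+$ with $y=\mu(E_\theta)$. This gives $e(E_\theta)\ge|J|/(4\kappa)$.

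(ii) The function $\theta\mapsto e(E_\theta)$ is continuous. Starting from $E$, move $\theta$ in each direction until $e(E_\theta)=\eta$ or $\theta$ reaches an endpoint of $[0,1]$. This writes $E$ as a mixture of two distributions. Each is an $\eta$-cell, or is one of $F_{J^-},F_{J^+}$ and has $e>\eta$. In the latter case, regard it as a cell on the half interval and repeat. The process terminates, because a cell on $J$ has $e\le|J|$.

(iii) By (ii), $E=\sum_l\lambda_lE^{(l)}$ with $\lambda_l>0$ and $(\eta/2)$-cells $E^{(l)}$. Put $x_l=\mu(E^{(l)})-\mu(E)$. Then $\sum_l\lambda_lx_l=0$, and the triangle inequality gives $\eta\le\eta/2+\sum_l\lambda_l|x_l|$. Therefore $\gamma:=\sum_l\lambda_l(x_l)_+\ge\eta/4$. Define
$$
h_l=\one_{\{x_l>0\}}-\sum_{k:\,x_k>0}\lambda_k .
$$
Then $|h_l|\le1$, $\sum_l\lambda_lh_l=0$ and $\sum_l\lambda_lh_lx_l=\gamma$. So $E[z]=\sum_l\lambda_l(1+zh_l/\gamma)E^{(l)}$ has the stated properties.
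\end{proof}

\begin{lemma}\label{lm:JM}
Let $F_1,\dots,F_n$ be doubling, with $\kappa_j=\kappa(F_j)$. Let $L>0$ and $0<r_j\le L/4$ satisfy
$$
\sum_{j\ne i}r_j/\kappa_j\ge8L\qquad\text{for every }i.
$$
Suppose that each $G_j$ is supported in an interval of length $L$ and is a finite mixture of distributions $(F_j)_J$ with $|J|\ge r_j$. Then $(G_1,\dots,G_n)$ is JM.
\end{lemma}

\begin{proof}
Put $\eta_j=r_j/(2\kappa_j)$, so that
\begin{equation}\label{eq:eta}
4\kappa_j\eta_j\le L/2,\qquad\sum_{j\ne i}\eta_j\ge4L\quad\text{for every }i.
\end{equation}
Say that a tuple has \emph{level} $k$ if, for every $j$, its $j$th entry is supported in an interval of length $2^{-k}L$ and is a finite mixture of $(2^{-k}\eta_j)$-cells of $F_j$. By \eqref{eq:k} and Lemma \ref{lm:cell}(ii), the given tuple has level $0$.

We claim that every tuple of level $k$ is a finite mixture of tuples of level $k+1$ with the same total mean. Since \eqref{eq:eta} is homogeneous in $(L,\eta_1,\dots,\eta_n)$, it suffices to prove this for an arbitrary tuple $(G_j)_j$ of level $0$. Let $m$ be its total mean.

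\emph{Step 1.} Write $G_j=\sum_l\lambda_{jl}E_{jl}$ with $\lambda_{jl}>0$ and $\eta_j$-cells $E_{jl}$. The array $(\lambda_{jl})$ belongs to the polytope
$$
\Big\{\lambda'\ge0:\ \sum_l\lambda'_{jl}=1\text{ for all }j,\quad\sum_{j,l}\lambda'_{jl}\,\mu(E_{jl})=m\Big\},
$$
so it is a mixture of vertices. A vertex has at most $n+1$ nonzero coordinates, and at least one for each $j$. We may therefore assume that, for some $i$, every $G_j$ with $j\ne i$ is a single $\eta_j$-cell, while
$$
G_i=\theta E+(1-\theta)E'
$$
for two possibly equal $\eta_i$-cells supported in a common interval of length $L$.

\emph{Step 2.} Put $z=\mu(E)-\mu(G_i)$ and $z'=\mu(E')-\mu(G_i)$. Then $|z|,|z'|\le L$ and $\theta z+(1-\theta)z'=0$. For $j\ne i$, put $\rho_j=\eta_j/\sum_{l\ne i}\eta_l$. By \eqref{eq:eta}, $\rho_jL\le\eta_j/4$. Lemma \ref{lm:cell}(iii) thus defines two tuples
$$
\big(E,\ (G_j[-\rho_jz])_{j\ne i}\big)\qquad\text{and}\qquad\big(E',\ (G_j[-\rho_jz'])_{j\ne i}\big),
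$$
in which $E$ and $E'$ occupy position $i$. Both have total mean $m$, since $\sum_{j\ne i}\rho_j=1$. Their mixture with weights $\theta$ and $1-\theta$ is $(G_j)_j$, since $G_j[\cdot]$ is affine. By Lemma \ref{lm:cell} and \eqref{eq:eta}, the $j$th entry of each is supported in an interval of length $L/2$ and is a finite mixture of $(\eta_j/2)$-cells. Both tuples thus have level $1$, which proves the claim.

By induction, the given tuple is, for every $k$, a finite mixture of tuples of level $k$ with its own total mean $m$. Any coupling of such a tuple has its sum within $n2^{-k}L$ of $m$. Mixing these couplings gives a member of $\D_n(G_1,\dots,G_n)$ supported within $n2^{-k}L$ of $m$. Since this set is weakly closed, it contains $\delta_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:het}]
We first show that
\begin{equation}\label{eq:nested}
\big(\theta F_j^{u,v}+(1-\theta)F_j^{u',v'}\big)_j\ \text{ is JM}
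\end{equation}
whenever $\theta\in[0,1]$, $[u,v]\subset[u',v']$ and $L(u,v)\ge L(u',v')/2$. Take $L=L(u',v')$ and $r_j=\ell_j(u,v)L/(4L(u,v))$. Then $r_j\le L/4$ and $r_j\le\ell_j(u,v)\le\ell_j(u',v')$. Also \eqref{eq:H} gives $\sum_{j\ne i}r_j/\kappa_j\ge8L$. So Lemma \ref{lm:JM} yields \eqref{eq:nested}. In particular, every tuple of slices $(F_j^{u,v})_j$ is JM.

Taking slices does not increase $\kappa$, so \eqref{eq:H} is inherited by tuples of slices. By Lemma \ref{lm:red}, it remains to prove the splitting property for $(F_1,\dots,F_n)$.

Let $p$ and $s$ be as in that property, and define $t$ by $ps+(1-p)t=\sum_j\mu(F_j)$. Choose a margin with longest support, and let $c^*\in(0,1)$ be the value of its distribution function at the midpoint of that support. Then $L(0,c^*)$ and $L(c^*,1)$ are at least $L(0,1)/2$. Reflecting all margins gives an equivalent problem, with $(p,s,c^*)$ replaced by $(1-p,-t,1-c^*)$. We may therefore assume $p\le c^*$.

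For $c\in[p,c^*]$ and $\theta\in[0,1]$, put
$$
A_j=\theta F_j^{0,c}+(1-\theta)F_j,\qquad B_j=\frac{F_j-pA_j}{1-p}.
$$
From $cF_j^{0,c}=F_j-(1-c)F_j^{c,1}$ we obtain
$$
(1-p)B_j=\Big((1-\theta)(1-p)+\theta\Big(1-\frac pc\Big)\Big)F_j+\frac{p\theta(1-c)}c\,F_j^{c,1}.
$$
The coefficients are nonnegative and do not depend on $j$. Since $L(c,1)\ge L(0,1)/2$, the tuple $(B_j)_j$ is JM by \eqref{eq:nested}.

Now keep $\theta=1$ and increase $c$ from $p$ to $c^*$; then keep $c=c^*$ and decrease $\theta$ to $0$. On the first part of this path, $(A_j)_j$ is a tuple of slices and hence JM. On the second part it is JM by \eqref{eq:nested}. Its total mean moves continuously from $\sum_j\mu(F_j^{0,p})$ to $\sum_j\mu(F_j)$, so it equals $s$ somewhere on the path. This gives \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\D_n(F)=\C_n(F)$, then every slice is $n$-CM by Lemma \ref{lm:nec}, and \eqref{eq:mean} gives $n\ge\kappa(F)$. If $n\ge32\kappa(F)+1$, then $F$ is doubling by Lemma \ref{lm:doub} and \eqref{eq:H} holds, so Theorem \ref{th:het} applies. These two implications and Lemma \ref{lm:doub} give the equivalences.
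\end{proof}

\begin{proof}[Proof of Corollary \ref{co:het}]
For (i), the copies of a margin attaining $L(u,v)$ already give \eqref{eq:H}. For the other parts, we show that a density $f$ with values in $[c,Mc]$ on its supporting interval satisfies
\begin{equation}\label{eq:M}
\kappa\le1+\sqrt M.
\end{equation}
For a subinterval $[a,b]$, put $y=a+(b-a)/(1+\sqrt M)$. Then
$$
\int_a^b(x-y)f(x)\dd x\ge\tfrac c2(b-y)^2-\tfrac{Mc}2(y-a)^2=0.
$$
So the conditional mean is at least $y$, and \eqref{eq:M} follows by symmetry. This proves (iii). In (ii), we also have $(v-u)/(Mc)\le\ell_j(u,v)\le(v-u)/c$. Hence $\ell_j(u,v)\ge L(u,v)/M$, and \eqref{eq:H} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:limits}]
(i) The bound on $\kappa$ is \eqref{eq:M}. A constant sum would equal $n(n+1)/2$, which is a multiple of $n$. A sum of $n$ points of $(0,1)\cup(n,n+1)$ lies strictly between consecutive multiples of $n$. So almost surely some coordinate would lie in $[1,n]$. This requires $n(n-1)/(2M+n-1)\ge1$, that is, $M\le(n-1)^2/2$. For the last assertion, take $M=(n-1)^2/2+1$ and let $n\to\infty$.

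(ii) On every $(a,b)\subset(0,1)$ the density $f$ is decreasing, and $f(x)\sqrt{x-a}$ is increasing. The conditional mean therefore lies between $a+(b-a)/3$ and $(a+b)/2$, and it equals the lower bound if $a=0$. Thus $\kappa(F)=3$, and all slices are $3$-CM by Lemma \ref{lm:WW}.

For small $q>0$, let $s=(1-2.7q)/(1-q)$ and $G=(1-q)\delta_s+q\delta_{2.7}$. This distribution has mean $1$, and $3\mu(F^{1-q,1})\ge2.7$. So $G\in\C_3(F)$ by \eqref{eq:cx}. Suppose that $S=X_1+X_2+X_3\sim G$ with $X_j\sim F$. Each event $\{X_j>s\}$ has probability $1-\sqrt s=0.85q+O(q^2)$ and is contained, up to a null set, in $\{S=2.7\}$. The three events therefore occur together with probability at least $0.55q+O(q^2)>0$. But then $S>3s>2.7$, a contradiction.
\end{proof}

\section{An application}\label{sec:5}

When $\D_n=\C_n$, an optimization problem over dependence structures becomes a problem about one distribution on the line. We illustrate this by extending the bounds on interval probabilities obtained for uniform margins in \cite{MWW19}. With $H=F_1\oplus\dots\oplus F_n$ and $\sup\emptyset=0$, put
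$$
\alpha(x)=\sup\{u\in(0,1]:\mu(H^{0,u})\le x\},\qquad\gamma(x)=\sup\{u\in(0,1]:\mu(H^{1-u,1})\ge x\}.
$$

\begin{proposition}
Suppose that the margins satisfy the sufficient condition of Theorem \ref{th:concave} or Theorem \ref{th:het}. For $x<y$, as the distribution of $S$ ranges over $\D_n$,
$$
\min\p(x<S<y)=\big(1-\alpha(x)-\gamma(y)\big)_+,\qquad\max\p(x\le S\le y)=\min\{\alpha(y),\gamma(x)\}.
$$
\end{proposition}

\begin{proof}
Let $S\sim G\in\D_n$. If $u=G(x)>0$, then \eqref{eq:cx} gives $x\ge\mu(G^{0,u})\ge\mu(H^{0,u})$. Hence $\p(S\le x)\le\alpha(x)$, and symmetrically $\p(S\ge x)\le\gamma(x)$, for every $x$. This proves both bounds.

For $0\le u\le v\le1$, let $G_{u,v}$ be obtained by averaging $H^{-1}$ over each of $(0,u]$, $(u,v]$ and $(v,1]$. Then $G_{u,v}\in\C_n=\D_n$. The minimum is attained with $u=\alpha(x)$ and $v=\max\{\alpha(x),1-\gamma(y)\}$, since the first block then has mean at most $x$ and the last has mean at least $y$, whenever they are nonempty. The maximum is attained by $\delta_{\mu(H)}$ if $x\le\mu(H)\le y$. If $y<\mu(H)$, then $\gamma(x)=1$, and $u=v=\alpha(y)$ places mass $\alpha(y)$ at $y$. The case $x>\mu(H)$ is symmetric.
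\end{proof}

\end{document}
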